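\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}

\title{On spheres, tori, and lemniscates that shrink by surface diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct closed self-shrinkers for the surface diffusion flow in every dimension.
For each $n\ge2$, infinitely many immersed $n$-spheres in $\R^{n+1}$ contract homothetically to a point, and so do infinitely many immersed copies of $\S^1\times\S^{n-1}$.
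For $n=1$ we obtain infinitely many shrinkers of turning number zero.
The profile curves contain tightly wound spirals that begin and end in boundary layers.
For the tori and the planar curves the layer is an Euler spiral, and closure selects a Fresnel phase.
For the spheres it is a translating solution, which attaches the spirals to nearly flat sheets.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historical context}
A family of immersions $X_t:M^n\to\R^{n+1}$ moves by \emph{surface diffusion} if its normal velocity is $-\Delta H$, where $H=\langle\Delta X_t,\nu\rangle$ is the mean curvature with respect to a unit normal $\nu$.
Mullins \cite{M57} derived this law for the surface of a heated crystal.
It decreases area and preserves signed volume.
We call an immersion $X$ a \emph{shrinker} if
\begin{equation}\label{eq:shrinker}
\Delta H=c\,\langle X,\nu\rangle\qquad\text{for some }c>0.
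\end{equation}
Then $X_t=(1-4ct)^{1/4}X$ moves by surface diffusion.
If $M$ is closed, it disappears at a point at time $1/(4c)$, in a Type~I singularity.

For mean curvature flow the round sphere is a shrinker, and Angenent's torus \cite{A92} and Drugan's immersed sphere \cite{D15} are further examples.
For surface diffusion, round spheres are stationary and stable \cite{EMS98}.
Integrating \eqref{eq:shrinker} shows that a closed shrinker has zero signed volume, so a connected one is never embedded.
This raises the basic existence problem: \emph{are there closed shrinkers in every dimension, and can a sphere be one?}

For $n=1$, the lemniscate of Bernoulli is a shrinker \cite{EGMWW15}.
For $n\ge2$, the only example we know of is an immersed torus in $\R^3$, announced in \cite{W26} and attributed there to work in preparation by McRae and Wheeler.
We know of no earlier example on the sphere, or in any dimension $n\ge3$.

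\subsection{Main results}
We answer both parts of the question affirmatively, with three families.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item \emph{Spheres.} For every $n\ge2$ there are infinitely many shrinking $n$-spheres.
Each half consists of a nearly flat disc and a nearly flat annulus.
One spiral joins their outer edges, and a second spiral joins the inner edge of the annulus to the other half. See Theorem~\ref{thm:spheres}.
\item \emph{Tori.} For every $n\ge2$ there are shrinkers $\S^1\times\S^{n-1}\to\R^{n+1}$ whose profiles have any sufficiently large turning number.
They approximate every finite round cylinder. See Theorem~\ref{thm:tori}.
\item \emph{Lemniscates.} For $n=1$ there are infinitely many shrinkers with turning number zero and two inflection points. See Theorem~\ref{thm:curves}.
\end{itemize}

The guiding idea comes from Okabe and Wheeler \cite{OW26}, who constructed closed critical points of the length-penalised ideal energy.
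They treat the lifted turning of a fundamental arc as a large free parameter.
The closure defect is then decided in a Fresnel boundary layer at the inflection point, a suitable turning is selected in each of infinitely many windows, and reflections complete the curve.

Their selection is by minimisation, and we have no variational principle for \eqref{eq:shrinker}.
We instead follow a spiral through an exponentially large number of turns, and apply degree theory to the \emph{logarithms} of the turning angles.
Two new effects appear when $n\ge2$.
The spirals drift parallel to the axis of rotation, and for the spheres the boundary layer is nonlinear.
No step uses numerical computation.

\subsection{Related literature}
Andrews and Wheeler \cite{AW26} found infinitely many epicyclic shrinkers for $n=1$ by perturbing multiply-covered circles; these have nonzero turning number.
Non-compact shrinkers with conical ends were computed in \cite{WMVD98,BBW98}.
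Wheeler \cite{W26} constructed the first of them rigorously, and used it to prove that embedded closed surfaces can pinch off in finite time.
The equation of our nonlinear layer describes translating solutions for $n=1$.
Ogden and Warren \cite{OgW24} found a properly immersed one, which is a heteroclinic orbit.
We need the orbits that narrowly miss a heteroclinic, and we analyse these directly.

We borrow two classical devices.
The first is the guiding centre of a charged particle in a strong magnetic field \cite{N63}.
The second is Shilnikov's treatment of passage near a saddle, including the spiral produced by a saddle-focus; see \cite{De89}.

\subsection{Angle formulation and the reduced shrinker equation}
Throughout,
\[
m:=n-1,\qquad \beta:=\frac{n-1}{2n}.
\]
Let $\gamma=r+iz$ be a unit-speed curve in $\{r>0\}$ with $\gamma_s=e^{i\theta}$.
Consider the hypersurface $X(s,y)=(r(s)y,z(s))$, $y\in\S^{n-1}$, with normal $\nu=(-y\sin\theta,\cos\theta)$.
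Its mean curvature is $H=\theta_s+m\sin\theta/r$, and $\Delta H=r^{-m}(r^mH_s)_s$.
Put
\[
h:=z\cos\theta-r\sin\theta=\langle X,\nu\rangle,\qquad \tau:=r\cos\theta+z\sin\theta .
\]
Then \eqref{eq:shrinker} becomes
\begin{equation}\label{eq:ode}
\gamma_s=e^{i\theta},\qquad \theta_s=H-\frac{m\sin\theta}{r},\qquad H_s=p,\qquad p_s=-\frac{mp\cos\theta}{r}+ch .
\end{equation}
When $n=1$, all terms containing $m$ are omitted, $r$ is unrestricted, and $\gamma$ itself is the shrinker.
The angle $\theta$ is always lifted to $\R$.

\subsection{Theorem statements}
We distinguish shrinkers by the similarity invariant
\[
\mathcal I[X]:=\max|H|\cdot\operatorname{diam}X(M).
\]
A family on which $\mathcal I$ is unbounded contains infinitely many pairwise non-similar members.
An immersion is called \emph{symmetric} if it is a hypersurface of revolution about the $z$-axis and is invariant under $z\mapsto-z$.

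\begin{theorem}[Infinitely many shrinking spheres]\label{thm:spheres}
Let $n\ge2$.
For every sufficiently small $c>0$ there is a smooth symmetric immersion $X_c:\S^n\to\R^{n+1}$ satisfying \eqref{eq:shrinker}.
As $c\to0$, we have $\mathcal I[X_c]\to\infty$, and $cX_c(\S^n)$ converges in the Hausdorff distance to the closed unit disc of $\R^n\times\{0\}$.
\end{theorem}

\begin{theorem}[Infinitely many shrinking tori]\label{thm:tori}
Let $n\ge2$ and $\alpha>0$.
For every sufficiently large integer $N$ there is a smooth symmetric shrinker $X_N:\S^1\times\S^{n-1}\to\R^{n+1}$ whose profile has turning number $N$ and carries exactly two zeros of $H$.
As $N\to\infty$, we have $\mathcal I[X_N]\to\infty$, and suitable dilations of the images converge in the Hausdorff distance to $\S^{n-1}\times[-\alpha,\alpha]$.
\end{theorem}

\begin{theorem}[Infinitely many shrinking lemniscates]\label{thm:curves}
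Let $n=1$.
For every sufficiently large integer $N$ there is a smooth closed shrinker $\gamma_N$ with turning number zero and exactly two inflection points.
It consists of four congruent arcs, each turning through an angle of absolute value $N\pi+3\pi/4+o(1)$.
Moreover, $\mathcal I[\gamma_N]\to\infty$.
\end{theorem}

\begin{remark}
Wheeler \cite{W26} conjectures that, for embedded flows in $\R^3$, the integral of the squared trace-free curvature diverges near every singular point.
This integral is constant along a homothetic flow.
Theorem~\ref{thm:spheres} therefore shows that embeddedness cannot be dropped even in genus zero.
\end{remark}

\paragraph{Organisation of the paper.}
Section~\ref{sec:aux} contains the gluing rules and the spiral estimate on which all three theorems rest.
Sections~\ref{sec:layer} and~\ref{sec:flat} construct the boundary layers and the flat pieces of the spheres, and Section~\ref{sec:spheres} assembles them.
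Section~\ref{sec:fresnel} treats the tori and the lemniscates; it uses only Section~\ref{sec:aux}.

\section{Symmetry calculus and the spiral estimate}\label{sec:aux}

\subsection{Apices and gluing}
The system \eqref{eq:ode} is preserved by the \emph{reversal} and by the \emph{mirror}, which send a solution to
\[
(r,z,\theta+\pi,-H,p)(-s)\qquad\text{and}\qquad(r,-z,-\theta,-H,-p)(s)
\]
respectively.
The zeros of $p$ are unsuitable as endpoints of arcs, because $p$ oscillates rapidly where it is small.
We use instead
\[
V:=Hp-c\tau ,
\]
and call a point with $V=0$ and $H\ne0$ an \emph{apex}.
Both symmetries take apices to apices.

\begin{lemma}[Gluing at an apex]\label{lem:glue}
Let $\ell$ be an apex of a solution of \eqref{eq:ode}.
\begin{enumerate}
\item If $z(\ell)=0$ and $\theta(\ell)\in\frac\pi2+\pi\Z$, then the solution continues by
\[
\gamma(\ell+s)=\overline{\gamma(\ell-s)},\qquad \theta(\ell+s)=2\theta(\ell)-\theta(\ell-s),\qquad H(\ell+s)=H(\ell-s).
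\]
\item Suppose that a second solution has an apex $\tilde\ell$ with $\tilde\gamma(\tilde\ell)=\gamma(\ell)$, $\tilde H(\tilde\ell)=-H(\ell)$ and $\theta(\ell)-\tilde\theta(\tilde\ell)\in\pi+2\pi\Z$.
Then the first solution continues beyond $\ell$ as the reversal of the second.
\end{enumerate}
\end{lemma}

\begin{proof}
At an apex $p=c\tau/H$, so $p$ is determined by $\gamma$, $H$, and $\theta$ modulo $2\pi$.
Part (ii) now follows from uniqueness for \eqref{eq:ode}.
For (i), apply (ii) with the mirror image as the second solution.
\end{proof}

\subsection{Following a spiral to its apex}
Once $H$ is large, the profile winds around a slowly moving centre.
The next lemma computes the motion of this centre and the total turning.

\begin{lemma}[Spiral estimate]\label{lem:spiral}
For $K\ge2$ there are $S_0,c_0,C>0$, depending only on $n$ and $K$, with the following property.
Let $0<c\le c_0$ and $K^{-1}c^{-1/2}\le\Lambda\le Kc^{-1}$.
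Suppose that a solution of \eqref{eq:ode} satisfies
\[
S:=H(s_0)\in[S_0,c^{-1}],\qquad a:=p(s_0)\in[K^{-1},K],\qquad |\gamma(s_0)|\le K\Lambda,
\]
and, if $n\ge2$, that $r_0:=r(s_0)\ge\Lambda/K$.
Put $d:=\beta a/(cr_0)$, with $d:=0$ if $n=1$.
Then $V(s_0)>0$, and $V$ has a first zero $\ell>s_0$.
This zero is simple, $\ell-s_0\ge1/(Cc)$, and $H\ge S$ on $[s_0,\ell]$.
Moreover:
\begin{enumerate}
\item $\gamma(\ell)=\gamma(s_0)+id+O(1/S)$, and $\gamma([s_0,\ell])$ lies within $O(1/S)$ of the segment from $\gamma(s_0)$ to $\gamma(s_0)+id$;
\item both $2\log H(\ell)$ and $\log\big(\theta(\ell)-\theta(s_0)\big)$ equal
\[
\frac{a^2}{nc}+O\Big(\frac\Lambda S+\log\frac1c\Big).
\]
\end{enumerate}
The implied constants depend only on $n$ and $K$.
\end{lemma}

Since the zero is simple, $\ell$ and the value of the solution there depend continuously on $c$ and on the data at $s_0$.

\begin{proof}
Put $\varepsilon:=c\Lambda$, so that $\varepsilon\le K$ and $1/\Lambda\le K^2\varepsilon$.
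Define
\[
\mu:=(r/r_0)^m,\qquad u:=\frac{\mu V}{H},\qquad \sigma(s):=\int_{s_0}^s\frac{ds'}{H},\qquad
G:=\gamma+\frac{ie^{i\theta}}{H}+\frac{me^{2i\theta}}{4rH^2},
\]
with $\mu:=1$ if $n=1$.
From \eqref{eq:ode} we obtain $(\mu p)_s=c\mu h$ and $(\mu\tau)_s=\mu(n+Hh)$.
Hence
\begin{equation}\label{eq:us}
u_s=-\frac{nc\mu}{H}+\frac{c\mu\tau p}{H^2}.
\end{equation}
Using $2e^{i\theta}\sin\theta=i-ie^{2i\theta}$, we also find
\begin{equation}\label{eq:Gs}
G_s=\frac{im}{2rH}-\frac{ipe^{i\theta}}{H^2}-\frac{me^{2i\theta}}{4r^2H^2}\Big(2im\sin\theta+\cos\theta+\frac{2rp}{H}\Big).
\end{equation}

\medskip\noindent\textbf{Step 1: bootstrap assumptions.}
Let $[s_0,s_1)$ be the maximal interval on which the solution exists, $u>0$, and
\begin{equation}\label{eq:boot}
H>\frac S2,\qquad |p|<2K,\qquad |\gamma|<4K^4\Lambda,\qquad \int_{s_0}^sH^{-2}<\frac{4K}S,\qquad |r-r_0|<1\ \ (\text{if }n\ge2).
\end{equation}
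It is nonempty because $u(s_0)=a+O(\varepsilon/S)$.
Below we take $S_0$ large and $c_0$ small.
On this interval $\mu=1+O(1/\Lambda)$, and \eqref{eq:us} gives
\[
u=a-nc\int\mu\,d\sigma+O(\varepsilon/S).
\]
As $u>0$, it follows that $nc\sigma\le2K$.

\medskip\noindent\textbf{Step 2: the centre.}
By \eqref{eq:Gs}, $G_s=im/(2rH)+O(H^{-2})$, and $|G-\gamma|=O(1/S)$.
Integrating and taking real parts gives $r=r(s_0)+O(1/S)$.
Consequently $\mu=1+O(\varepsilon/S)$.
For $n\ge2$ we also get $\int|r^{-1}-r_0^{-1}|\,d\sigma=O\big(1/(c\Lambda^2S)\big)=O(1/S)$.
Therefore
\begin{equation}\label{eq:slow}
\gamma=\gamma(s_0)+\frac{im\sigma}{2r_0}+O(1/S),\qquad u=a-nc\sigma+O(\varepsilon/S),\qquad p=a-nc\sigma+O(\varepsilon/S),
\end{equation}
where the last formula uses $p=u/\mu+c\tau/H$.
In particular, $nc\sigma\le a+O(\varepsilon/S)$.
Since $m\sigma/(2r_0)\le K^2/(c\Lambda)\le K^4\Lambda$, we have improved the bounds on $p$, $\gamma$ and $r$ in \eqref{eq:boot}.

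\medskip\noindent\textbf{Step 3: the curvature.}
We have $d(\log H)/d\sigma=p$, so
\begin{equation}\label{eq:logH}
\log H=\log S+a\sigma-\frac{nc}2\sigma^2+O(\varepsilon\sigma/S)\ \ge\ \log S+\frac{\sigma}{3K}.
\end{equation}
Thus $H\ge S$ and $\int H^{-2}ds=\int H^{-1}d\sigma\le3K/S$, which improves the remaining bounds.

Both $\sigma$ and $H$ are bounded, so $s_1-s_0=\int H\,d\sigma$ is finite and the solution extends beyond $s_1$.
By maximality $u(s_1)=0$.
Put $\ell:=s_1$ and $\sigma_\ell:=\sigma(\ell)$.
Then \eqref{eq:slow} gives
\[
\sigma_\ell=\frac a{nc}+O(\Lambda/S),
\]
and (i) follows.
Also $\ell-s_0\ge\sigma_\ell\ge1/(Cc)$.
At $\ell$ we have $p=c\tau/H$, so $u_s=-c\mu H^{-1}(n-c\tau^2H^{-2})$.
Here $c\tau^2=O(1/c)$, while $H\ge e^{\sigma_\ell/(3K)}$.
Hence $u_s(\ell)<0$, and the zero is simple.

\medskip\noindent\textbf{Step 4: the turning.}
Completing the square in \eqref{eq:logH} gives
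\[
2\log H=2\log S+\frac{a^2}{nc}-nc\Big(\sigma-\frac a{nc}\Big)^2+O(\Lambda/S).
\]
The quadratic term is nonpositive, and it is $O(1+\Lambda/S)$ for $\sigma\in[\sigma_\ell-1,\sigma_\ell]$.
Since $H/2\le\theta_s\le2H$, the turning is comparable to $\int_0^{\sigma_\ell}H^2d\sigma$.
We bound this integral below by its part over $[\sigma_\ell-1,\sigma_\ell]$, and above by $\sigma_\ell\max H^2$.
As $\log S$ and $\log\sigma_\ell$ are $O(\log(1/c))$, this proves (ii).
\end{proof}

\subsection{Degree}\label{subsec:degree}
We use the following standard properties of the Brouwer degree on a closed box $B\subset\R^q$; see \cite[Chapter~1]{Dei85}.
The degree is invariant under homotopies that have no zeros on $\partial B$.
A continuous injective map $B\to\R^q$ with an interior zero has degree $\pm1$.
If $F$ has nonzero degree and continuous maps $F_c$ converge uniformly to $F$, then $F_c$ eventually has a zero, and such zeros accumulate only at zeros of $F$.

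\section{The translating boundary layer}\label{sec:layer}

Near a point with $r\approx1/c$ and $z=O(1)$, the system \eqref{eq:ode} is close to
\begin{equation}\label{eq:T}
\theta_s=k,\qquad k_s=p,\qquad p_s=-\sin\theta .
\end{equation}
This system is odd and $2\pi$-periodic in $\theta$, and its solutions are global.
The function $\mathcal E:=kp-\cos\theta$ satisfies $\mathcal E_s=p^2$, so it increases strictly along every nonconstant orbit.

\subsection{Escaping orbits}
We say that an orbit \emph{escapes} if $\mathcal E>1$ at some time.
It escapes \emph{upwards} or \emph{downwards} according to the sign of $k$ at that time.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
On an orbit that escapes upwards, $k\to\infty$ and $p$ tends to a limit $b>0$.
Once $\mathcal E>1$, the function $k$ is positive and increasing, and $|p-b|\le2/k$.
The points that escape upwards form an open set, on which $b$ is continuous.
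An orbit that does not escape converges to an equilibrium $(q\pi,0,0)$ with $q\in\Z$.
\end{lemma}

\begin{proof}
If $\mathcal E(s_1)>1$, then $kk_s=kp\ge\mathcal E(s_1)-1>0$ for $s\ge s_1$.
So $k$ keeps its sign, say positive, and increases to $\infty$.
We compute
\[
\big|(\mathcal E/k)_s\big|=\frac{p\,|\cos\theta|}{k^2}\le-(1/k)_s .
\]
Thus $\mathcal E/k$ has a limit $b$ with $|b-\mathcal E/k|\le1/k$.
This gives $b>0$ and $|p-b|\le2/k$.
Openness is clear, and $b$ is a locally uniform limit of the continuous functions $p(s)$.

Suppose now that $\mathcal E\le1$ for all time.
Then $\mathcal E$ converges and $\int^\infty p^2<\infty$.
Since $p$ is Lipschitz, $p\to0$.
Suppose $k$ has a finite limit along a sequence of times tending to infinity.
Shifting the solution by these times, and $\theta$ by multiples of $2\pi$, we obtain a limit solution with $p\equiv0$.
It has $\sin\theta\equiv0$, and hence $k\equiv0$.
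By continuity of $k$, either $k\to0$ or $|k|\to\infty$.
In the first case the same argument gives $\sin\theta\to0$, so the orbit converges to an equilibrium.

In the second case we may assume $k\to+\infty$ and use $\theta$ as the variable.
Then $d(k^3)/d\theta=3(\mathcal E+\cos\theta)$ is bounded, so $k^3=O(\theta)$.
Since $\mathcal E$ converges,
\[
\int^\infty p^2\,ds=\int^\infty\frac{(\mathcal E+\cos\theta)^2}{k^3}\,d\theta=\infty,
\]
which is a contradiction.
\end{proof}

At the origin $\mathcal E=-1$, and the eigenvalues of the linearisation are $-1$ and $e^{\pm i\pi/3}$.
At $(\pi,0,0)$ we have $\mathcal E=1$, and the eigenvalues are $1$ and $e^{\pm2\pi i/3}$.
The two branches of the unstable manifold of $(\pi,0,0)$ therefore escape.
They are exchanged by $(\theta,k,p)\mapsto(2\pi-\theta,-k,-p)$.
We write $\Gamma$ for the upward branch and $b_\ast>0$ for its value of $b$.

\subsection{A good arc on the unstable manifold}
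For the degree argument we need orbits that leave the origin and on which $b$ can be varied.

\begin{lemma}[Variation of the limiting slope]\label{lem:arc}
Let $\omega\mapsto U^\omega$ be a continuous map from a circle centred at $0$ to the unstable manifold of the origin.
Assume that $U^\omega\ne0$ and $U^{-\omega}=-U^\omega$.
Then there is a closed arc $I$ on which every $U^\omega$ escapes upwards, and on which $b(\omega):=b(U^\omega)$ is nonconstant and greater than $b_\ast/2$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a heteroclinic endpoint.}
We have $\mathcal E(U^\omega)>-1$.
So if $U^\omega$ does not escape, its orbit converges to $(q\pi,0,0)$ with $q$ odd.

Near such an equilibrium, choose smooth coordinates $(v,w)\in\R\times\C$ in which the local stable and unstable manifolds are $\{v=0\}$ and $\{w=0\}$, and
\[
v_s=v\big(1+O(|v|+|w|)\big),\qquad w_s=e^{2\pi i/3}w+O\big((|v|+|w|)|w|\big).
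\]
We may assume that the translate of $\Gamma$ lies in $\{v>0\}$.
In a small box $\{|v|\le v_0,\ |w|\le w_0\}$, the quantity $|v|$ grows exponentially, $|w|$ decays exponentially, and $(\arg w)_s\ge\frac12$ where $w\ne0$.
After decreasing $w_0$, the face $v=v_0$ escapes upwards and the face $v=-v_0$ escapes downwards.
Thus an orbit that enters the box either converges to its centre or escapes.

If no $U^\omega$ escaped, then $q(\omega)$ would be locally constant, and hence constant.
This contradicts $q(-\omega)=-q(\omega)\ne0$.
The parameters that escape upwards and downwards therefore form two nonempty, disjoint, open sets, exchanged by $\omega\mapsto-\omega$.
They cannot cover the circle.
Let $\omega_\ast$ be an endpoint of a component of the upward set.
Then $U^{\omega_\ast}$ does not escape.

\medskip\noindent\textbf{Step 2: a spiral.}
Fix a time at which the orbit of $U^{\omega_\ast}$ is inside the box about its limit, with $v=0$ and $w\ne0$.
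Let $\omega\to\omega_\ast$ within the chosen component.
At that time the orbit of $U^\omega$ has $v>0$, and $v\to0$.
It leaves the box through the face $v=v_0$, at a point $w(\omega)\neq 0$ that is continuous in $\omega$.
The time spent in the box tends to infinity.
Hence $w(\omega)\to0$, and a continuous branch of $\arg w(\omega)$ tends to infinity.
In particular, $b(\omega)\to b_\ast$.

Continue to write $\Gamma$ for the relevant translate.
Fix $\theta_1$ so large that the value $k_1$ of $k$ on $\Gamma$ at $\theta=\theta_1$ is large.
Near $\Gamma$, the flow maps the face $v=v_0$ diffeomorphically into the plane $\theta=\theta_1$.
The image of the curve $w(\omega)$ converges to the point of $\Gamma$ and winds around it infinitely often.
So there are $\omega$ arbitrarily close to $\omega_\ast$ whose orbits have, at $\theta=\theta_1$, the same $k$ as $\Gamma$ but a different $p$.
It remains to show that $b(\omega)\ne b_\ast$ for these $\omega$.

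\medskip\noindent\textbf{Step 3: comparison with $\Gamma$.}
For $\theta\ge\theta_1$, regard the curvatures $k$ of such an orbit and $\tilde k$ of $\Gamma$ as functions of $\theta$.
Put $D:=(k^2-\tilde k^2)/2$.
Then
\[
D(\theta_1)=0,\qquad D'=p-\tilde p,\qquad D''=QD\sin\theta,\qquad Q:=\frac2{k\tilde k(k+\tilde k)} .
\]
By Lemma~\ref{lem:dichotomy}, $p$ and $\tilde p$ lie in $[b_\ast/2,2b_\ast]$.
So $k^2$ and $\tilde k^2$ are comparable to $\Theta:=k_1^2+\theta-\theta_1$, and we have $Q=O(\Theta^{-3/2})$ and $Q'=O(\Theta^{-5/2})$.
Let $M:=\sup|D'|\in(0,\infty)$, so that $|D|\le M\Theta$.
An integration by parts gives
\[
|D'(\theta)-D'(\theta_1)|\le|QD|+\int_{\theta_1}^\theta\big(|Q'||D|+Q|D'|\big)\le\frac{CM}{k_1}\le\frac M4,
\]
where $C$ depends only on $b_\ast$.
Hence $|D'(\theta_1)|\ge3M/4$, and $|b(\omega)-b_\ast|=|D'(\infty)|\ge M/2>0$.
\end{proof}

\section{Flat discs and annuli}\label{sec:flat}

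In this section and the next, $n\ge2$.

\subsection{Polar variables}
Consider a profile that runs almost radially outwards, close to the $r$-axis.
Write $\gamma=\varrho e^{i\varphi}$, and set
\begin{equation}\label{eq:vars}
x:=\tfrac34c^{1/3}\varrho^{4/3},\qquad \delta:=\frac3{4x},\qquad
U:=\big(\theta-\varphi,\ (c\varrho)^{-1/3}H,\ (c\varrho)^{-2/3}p\big),\qquad j:=\varphi+\delta U_3 .
\end{equation}
We have $\varrho_s=\cos U_1$, $\varphi_s=\varrho^{-1}\sin U_1$ and $h=-\varrho\sin U_1$.
With $x$ as the independent variable, \eqref{eq:ode} becomes
\begin{equation}\label{eq:flat}
\begin{aligned}
U_1'&=\frac1{\cos U_1}\Big(U_2-\delta\,\frac{m\sin\theta}{\cos\varphi}-\delta\sin U_1\Big),
&\qquad U_2'&=\frac{U_3}{\cos U_1}-\frac\delta3U_2,\\
U_3'&=-\tan U_1-\delta U_3\Big(\frac23+\frac{m\cos\theta}{\cos\varphi\cos U_1}\Big),
&j'&=-\delta^2U_3\Big(2+\frac{m\cos\theta}{\cos\varphi\cos U_1}\Big).
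\end{aligned}
\end{equation}
Here $\varphi=j-\delta U_3$ and $\theta=U_1+\varphi$.
This system does not involve $c$.
For $\delta=0$, the equations for $U$ reduce to \eqref{eq:T} after the change of time $dx=\cos U_1\,ds$.
We call this the \emph{limit system}.

Put $W:=(U,j)$ and write \eqref{eq:flat} as
\[
U'=AU+f(x,W),\qquad j'=g(x,W),\qquad A(U_1,U_2,U_3):=(U_2,U_3,-U_1).
\]
The matrix $A$ is orthogonal.
Hence $\R^3=E_u\oplus E_s$ orthogonally, with $\dim E_u=2$, and
\[
|e^{xA}U_u|=e^{x/2}|U_u|,\qquad e^{xA}U_s=e^{-x}U_s .
\]
We write $Y:=(U_s,j)$, and use the norms $|Y|:=|U_s|+|j|$ and $|W|:=|U_u|+|Y|$.
For $|W|\le\rho_0$ and $x\ge\bar x$,
\begin{equation}\label{eq:fg}
|f|\le\varepsilon_0|U|+\frac{C|j|}x,\qquad |D_Wf|\le\varepsilon_0,\qquad |g|\le\frac{C|U|}{x^2},\qquad |D_Wg|\le\frac C{x^2},
\end{equation}
where $C=C(n)$ and $\varepsilon_0:=C(\rho_0+1/\bar x)$.
We fix $\rho_0$ small and $\bar x$ large, so that $\varepsilon_0\le10^{-3}$.

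We apply the stable manifold theorem to the limit system, decreasing $\rho_0$ if necessary.
For small $\omega\in E_u$ there is exactly one solution on $(-\infty,0]$ that is bounded by $\rho_0$ and has $U_u(0)=\omega$.
Its value $U^\omega$ at $0$ lies on the unstable manifold of the origin, and is continuous and odd in $\omega$.
Likewise, a small $\iota\in E_s$ determines a solution on $[0,\infty)$ with $U_s(0)=\iota$.
Its value $U_\iota$ at $0$ lies on the stable manifold.

\subsection{Existence of the flat pieces}

\begin{proposition}[Discs and annuli]\label{prop:flat}
There is $\rho>0$ such that the following hold whenever $\omega\in E_u$ and $\iota\in E_s$ have length $\rho$.
\begin{enumerate}
\item For all large $x_0$ there is a solution of \eqref{eq:ode} that starts on the axis, stays in $\{r>0\}$ afterwards, and ends at $x=x_0$.
It generates a smooth hypersurface, which is a graph near the axis.
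As $x_0\to\infty$, we have $U(x_0)\to U^\omega$ and $j(x_0)=O(x_0^{-2})$.
Also $\varphi\to0$ uniformly on $[x_\ast,x_0]$, where $x_\ast$ is a constant, and $|\gamma|=O(c^{-1/4})$ on the remaining initial piece.
\item Fix $K>2$. For all large $x_2$, all $x_1\in[(1+K^{-1})x_2,Kx_2]$ and all $|j_2|\le K/x_2$, there is a solution of \eqref{eq:flat} on $[x_2,x_1]$ with $|W|\le\rho_0$ and $j=j_2+O(x_2^{-2})$.
As $x_2\to\infty$, we have $U(x_1)\to U^\omega$ and $U(x_2)\to U_\iota$.
\end{enumerate}
The end values depend continuously on the parameters, and the limits are uniform in them.
\end{proposition}

\begin{proof}
\textbf{Step 1: a boundary-value problem.}
For $\bar x\le x_-<x_+$ and data $\omega$ and $Y_-=(\iota,j_-)$, consider
\begin{equation}\label{eq:bvp}
\begin{aligned}
U_u(x)&=e^{(x-x_+)A}\omega-\int_x^{x_+}e^{(x-y)A}f_u\,dy,\\
U_s(x)&=e^{(x-x_-)A}\iota+\int_{x_-}^xe^{(x-y)A}f_s\,dy,\qquad j(x)=j_-+\int_{x_-}^xg\,dy .
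\end{aligned}
\end{equation}
By \eqref{eq:fg}, the integral terms together have Lipschitz constant at most $1/100$ on the ball $\sup|W|\le\rho_0$.
So for $|\omega|+|Y_-|\le\rho_0/2$ there is a unique solution in this ball.
It is $2$-Lipschitz in the data and continuous in $x_\pm$.
It follows that $U_u(x_-)$ is $\frac1{50}$-Lipschitz in $Y_-$.

We shall also use weights $\chi>0$ with $|\chi'|\le\chi/4$.
If $|f|\le B\chi$ for a constant $B$, then the first two integrals in \eqref{eq:bvp} are together bounded by $6B\chi(x)$.

\medskip\noindent\textbf{Step 2: annuli.}
Take $x_-=x_2$, $x_+=x_1$ and $j_-=j_2$.
The last equation in \eqref{eq:bvp} gives $j=O(1/x_2)$, so $|f|\le\varepsilon_0|U|+O(x_2^{-2})$.
Use the weight
\[
\chi:=e^{(x-x_1)/4}+e^{(x_2-x)/4}+x_2^{-2}.
\]
The number $M:=\sup|U|/\chi$ satisfies $M\le6\varepsilon_0M+O(1)$, so $M=O(1)$.
Since $\int_{x_2}^{x_1}\chi=O(1)$, we obtain $j=j_2+O(x_2^{-2})$.

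\medskip\noindent\textbf{Step 3: solutions through the axis.}
By scaling we may take $c=1$.
Regard $(\theta,p,H,z)$ as functions of $r$, and consider
\[
\sin\theta=r^{-m}\!\int_0^ry^mH\,dy,\qquad p=r^{-m}\!\int_0^ry^m(z-y\tan\theta)\,dy,
\]
\[
H=H_0+\int_0^r\frac{p}{\cos\theta}\,dy,\qquad z=z_0+\int_0^r\tan\theta\,dy .
\]
The linearisation at zero is the identity plus a Volterra operator with bounded kernel, so it is invertible.
On any fixed interval $[0,r_1]$, the implicit function theorem gives continuous solutions that depend smoothly on small $(z_0,H_0)$.
They solve \eqref{eq:ode} for $r>0$.
The formulas show that $z$ and $H$ are $C^2$ as radial functions on a ball of $\R^n$.
The graph of $z$ has mean curvature $H$ and satisfies \eqref{eq:shrinker}, so it is smooth by elliptic regularity.

The derivatives of $z$ with respect to $(z_0,H_0)$ at zero form a two-dimensional space of radial solutions of
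\[
\Delta^2\zeta=\zeta-y\cdot\nabla\zeta\qquad\text{on }\R^n .
\]
We claim that no nonzero $\zeta$ in this space has polynomial growth.
If it did, its Fourier transform would satisfy $\xi\cdot\nabla\hat\zeta=(|\xi|^4-n-1)\hat\zeta$.
Away from the origin, $\hat\zeta$ would then be a multiple of $|\xi|^{-n-1}e^{|\xi|^4/4}$.
The multiple must vanish because $\hat\zeta$ is tempered, so $\zeta$ is a polynomial.
The equation forces its leading part to have degree one, which is impossible for a radial function.
This proves the claim.

Each nonzero $\zeta$ gives a nonzero solution $W$ of the linearisation of \eqref{eq:flat} at $0$.
It satisfies
\[
|U_u|'\ge\tfrac12|U_u|-\frac{C|W|}{x},\qquad |Y|'\le\frac{C|W|}x .
\]
So the open cone $|U_u|>|Y|$ is forward invariant for large $x$.
If $W$ stayed outside the cone for all large $x$, then $|Y|'\le2C|Y|/x$.
In that case $W$, and hence $\zeta=\varrho(j-\delta U_3)$, would have polynomial growth.
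Thus every nonzero $W$ eventually enters the cone.
By compactness of the unit circle in the $(z_0,H_0)$-plane, there is one $x_\ast\ge\bar x$ at which they all lie in it.

The inverse function theorem now shows that the values $W(x_\ast)$ of the small nonlinear solutions through the axis form a graph
\[
Y=\Psi(U_u)
\]
over a neighbourhood of $0$ in $E_u$.
Here $\Psi(0)=0$, and $\Psi$ is $2$-Lipschitz.

\medskip\noindent\textbf{Step 4: discs.}
Take $x_-=x_\ast$ and $x_+=x_0$ in \eqref{eq:bvp}, and fix $\rho$ small.
By Step 1, the map $Y_-\mapsto\Psi(U_u(x_\ast))$ is a contraction of the ball $|Y_-|\le3\rho$.
Its fixed point is continuous in $(\omega,x_0)$, and gives a solution that extends to the axis.

Put $\chi:=e^{(x-x_0)/4}$ and $M:=\sup|W|/\chi$.
Since $\chi$ is increasing, all three integrals in \eqref{eq:bvp} are together at most $M\chi/100$.
Therefore
\[
|U_u|\le\Big(\rho+\frac M{100}\Big)\chi,\qquad |Y|\le2|U_u(x_\ast)|+\frac{M\chi}{100}\le\Big(2\rho+\frac{3M}{100}\Big)\chi .
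\]
Hence $M\le4\rho$.
It follows that
\[
|j(x)|\le C\chi(x_\ast)+C\int_{x_\ast}^{x_0}y^{-2}\chi\,dy=O(x_0^{-2}),
\]
and that $\varphi=j-\delta U_3\to0$ uniformly.

\medskip\noindent\textbf{Step 5: end values.}
Take any sequence of parameters with $x_+\to\infty$ and $\omega$ convergent.
A subsequence of the shifted functions $U(x_++\,\cdot\,)$ converges locally uniformly to a solution of the limit system on $(-\infty,0]$.
This solution is bounded by $\rho_0$, and its value of $U_u(0)$ is the limit of $\omega$.
By uniqueness, $U(x_+)-U^\omega\to0$.
The same argument applies at the inner edge of an annulus.
\end{proof}

\section{Turning selection and proof of Theorem \ref{thm:spheres}}\label{sec:spheres}

\subsection{Parameters}
Apply Lemma~\ref{lem:arc} to the circle $|\omega|=\rho$ in $E_u$.
After passing to a subarc, we may assume that $b$ maps $I$ onto an interval $[b_-,b_+]$, sending endpoints to endpoints, with $b_\ast/2<b_-<b_+$.
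Define
\begin{equation}\label{eq:base}
\bar b:=\frac{b_-+b_+}2,\qquad \bar R:=\Big(\frac{b_\ast}{2\bar b}\Big)^{3/4}<1,\qquad \bar J:=-2(1-\beta)\bar b<0 .
\end{equation}
Our parameters are $(R_0,R_1,R_2,J,\omega_0,\omega_1)\in B\times I^2$.
Here $B$ is a small closed box about $(1,1,\bar R,\bar J)$, on which $0<R_2<R_1$, $R_0>0$ and $J<0$.
Put $x_i:=3R_i^{4/3}/(4c)$, which corresponds to $\varrho=R_i/c$.

The reversal $(\theta,k,p)(s)\mapsto(\theta+\pi,-k,p)(-s)$ preserves \eqref{eq:T}.
It takes the stable manifold of the origin to the unstable manifold of $(\pi,0,0)$.
Of the two $\iota\in E_s$ of length $\rho$, choose the one for which $U_\iota$ is taken to the downward branch.

For small $c$, Proposition~\ref{prop:flat} provides a disc with data $(x_0,\omega_0)$.
It also provides an annulus on $[x_2,x_1]$ with data $\omega=-\omega_1$, $\iota$, and $j_2=cJ$.
We continue these as solutions of \eqref{eq:ode}, obtaining three arcs:
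\begin{itemize}[leftmargin=*,itemsep=1pt]
\item arc $0$ continues the disc beyond its edge;
\item arc $1$ continues the annulus beyond its outer edge;
\item arc $2$ continues the reversed annulus beyond its inner edge.
\end{itemize}
Each arc starts at $s=0$, and a superscript indicates the arc.
Set
\[
a_0:=R_0^{2/3}b(\omega_0),\qquad a_1:=R_1^{2/3}b(\omega_1),\qquad a_2:=R_2^{2/3}b_\ast,
\]
and put $(\varsigma_0,\varsigma_1,\varsigma_2):=(1,-1,-1)$ and $(J_0,J_1,J_2):=(0,J,J)$.

\subsection{The three apices}

\begin{proposition}[Apex data]\label{prop:apex}
For small $c$, arc $i$ has an apex $\ell_i$ that depends continuously on the parameters.
On $[0,\ell_i]$ we have $\gamma^i=R_i/c+O(1)$.
As $c\to0$, uniformly on $B\times I^2$,
\[
z^i(\ell_i)\to R_iJ_i-(1-\beta)\frac{\varsigma_ia_i}{R_i},\qquad
2nc\log\big(\varsigma_iH^i(\ell_i)\big)\to a_i^2,\qquad
nc\log\big(\varsigma_i\theta^i(\ell_i)\big)\to a_i^2 .
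\]
\end{proposition}

\begin{proof}
We drop the index $i$.
At the edge, $\varrho=R/c$, $\delta=cR^{-4/3}$, and $j=cJ+O(c^2)$.
By \eqref{eq:vars}, and because reversal does not change $p$,
\[
r(0)=\frac Rc+O(c),\qquad z(0)+\frac{p(0)}R=RJ+O(c).
\]
So on each bounded interval $[0,T]$, the arc converges to a solution of
\[
\theta_s=H,\qquad H_s=p,\qquad p_s=-R\sin\theta,\qquad z_s=\sin\theta .
\]
Along this limit, $z+p/R$ has the constant value $RJ$.
The triple $(\theta,R^{-1/3}H,R^{-2/3}p)$ solves \eqref{eq:T} in the variable $R^{1/3}s$.
By Proposition~\ref{prop:flat} and our choice of data, it escapes, with $\varsigma H\to\infty$ and $\varsigma p\to a$.
This convergence is uniform in the parameters, by Lemma~\ref{lem:dichotomy} and compactness.

Suppose first that $\varsigma=1$.
There are $K$ and $T_0$ such that, for each $T\ge T_0$ and all $c$ small in terms of $T$, Lemma~\ref{lem:spiral} applies at $s_0=T$ with $\Lambda=1/c$.
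Let $\ell$ be the first zero of $V$ after $T_0$.
It is continuous in the parameters, and $\gamma=R/c+O(1)$ on $[0,\ell]$.
Since $\ell\to\infty$, the lemma applied at any fixed $T\ge T_0$ yields the same apex.
Writing $S=H(T)$, we obtain
\[
z(\ell)=z(T)+\frac{\beta p(T)}{cr(T)}+O(1/S)=RJ-(1-\beta)\frac{p(T)}R+O(1/S)+o(1).
\]
Similarly, $2nc\log H(\ell)$ and $nc\log\theta(\ell)$ both equal $p(T)^2+O(1/S)+o(1)$.
Let $c\to0$ and then $T\to\infty$.

If $\varsigma=-1$, apply this argument to the mirror image, which replaces $J$ by $-J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spheres}}

\begin{proof}
Put $\bar a_2:=\bar R^{2/3}b_\ast$, and prescribe the turnings by means of the integers
\[
N_1:=\big\lfloor e^{\bar b^2/(nc)}\big\rfloor,\qquad N_2:=\big\lfloor e^{\bar a_2^2/(nc)}\big\rfloor .
\]
We define a continuous map $F_c:B\times I^2\to\R^6$, with all quantities evaluated at the apices.
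Its components are listed on the left below.
By Proposition~\ref{prop:apex}, they converge uniformly to the components $F_1,\dots,F_6$ of a map $F$:
\begin{align*}
c(r^0-r^1)&\ \longrightarrow\ F_1:=R_0-R_1,\\
z^1-z^0&\ \longrightarrow\ F_2:=R_1J+(1-\beta)\Big(\frac{a_0}{R_0}+\frac{a_1}{R_1}\Big),\\
2nc\log\big(-H^0/H^1\big)&\ \longrightarrow\ F_3:=a_0^2-a_1^2,\\
nc\log\frac{\theta^0-\theta^1}{(2N_1+1)\pi}&\ \longrightarrow\ F_4:=\max\{a_0^2,a_1^2\}-\bar b^2,\\
z^2&\ \longrightarrow\ F_5:=R_2J+(1-\beta)\frac{a_2}{R_2},\\
nc\log\frac{-\theta^2}{\pi/2+N_2\pi}&\ \longrightarrow\ F_6:=a_2^2-\bar a_2^2 .
\end{align*}

\medskip\noindent\textbf{Step 1: the degree of the limit.}
We can write $F=\hat F(R_0,R_1,R_2,J,b(\omega_0),b(\omega_1))$, where $\hat F$ is continuous on $B\times[b_-,b_+]^2$.
By \eqref{eq:base}, $\hat F$ vanishes at the interior point $(1,1,\bar R,\bar J,\bar b,\bar b)$.

The map $\hat F$ is injective.
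Indeed, $F_3$ and $F_4$ determine $a_0$ and $a_1$.
Next, $F_6$ determines $R_2$, and then $F_5$ determines $J$.
With these values fixed and $R_0=R_1+F_1$, the function $F_2$ is strictly decreasing in $R_1$, because $J<0$.
This determines $R_0$ and $R_1$, and finally the two values of $b$.
So $\hat F$ has degree $\pm1$.

Identify $I$ with an interval, and deform $b$ linearly to the affine function with the same end values.
The deformation takes values in $[b_-,b_+]$ and fixes the end values.
It therefore creates no zeros on the boundary of $B\times I^2$, and $F$ also has degree $\pm1$.
By Section~\ref{subsec:degree}, $F_c$ has a zero for every small $c$.
At these zeros, $R_0,R_1\to1$ and $R_2\to\bar R$.

\medskip\noindent\textbf{Step 2: gluing.}
At a zero of $F_c$, the first four equations are the hypotheses of Lemma~\ref{lem:glue}(ii) for arcs $0$ and $1$.
So a single solution of \eqref{eq:ode} leaves the axis along the disc and follows arc $0$.
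It then runs backwards along arc $1$, inwards along the annulus, and along arc $2$ to $\ell_2$.
The last two equations are the hypotheses of Lemma~\ref{lem:glue}(i) at $\ell_2$.
The solution therefore continues by reflection in $\{z=0\}$ and returns to the axis.

The profile lies in $\{r>0\}$ except at its two ends, where it generates smooth graphs.
Its revolution is thus a smooth symmetric immersion $X_c$ of $\S^n$ that satisfies \eqref{eq:shrinker}.

\medskip\noindent\textbf{Step 3: shape.}
By Propositions~\ref{prop:flat} and~\ref{prop:apex}, the curve $c\gamma$ lies within $o(1)$ of the segment $[0,1]$, and the disc piece traverses this segment.
This gives the Hausdorff limit.
Finally, $H^0(\ell_0)\to\infty$ and the diameter tends to infinity, so $\mathcal I[X_c]\to\infty$.
\end{proof}

\section{Fresnel phases and proofs of Theorems \ref{thm:tori} and \ref{thm:curves}}\label{sec:fresnel}

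Here the boundary layer is an Euler spiral, and we use
\begin{equation}\label{eq:fresnel}
\int_0^Te^{is^2/2}\,ds=\sqrt{\frac\pi2}\,e^{i\pi/4}+O(1/T).
\end{equation}

\subsection{The fundamental arc of a torus}
Let $n\ge2$, let $L$ be large, and let $(v,y,\lambda,\psi)$ range over a compact subset of $\R^2\times(0,\infty)\times\R$.
Define $c$, $\varepsilon$, $\xi$ and $\eta$ by
\[
\frac1{nc}=L+v\sqrt L,\qquad c=\lambda\varepsilon^2,\qquad \xi+i\eta=\sqrt{\frac\pi2}\,e^{i\psi},
\]
with $\varepsilon>0$.
We solve \eqref{eq:ode} with
\begin{equation}\label{eq:torusdata}
r(0)=\frac1\varepsilon,\qquad z(0)=-\frac\beta{\lambda\varepsilon}+y,\qquad \theta(0)=\psi-\frac\pi4,\qquad H(0)=0,\qquad p(0)=1 .
\end{equation}
Put
\[
D(\lambda,\psi):=(1-\beta)\Big(\eta-\frac{(2n-1)\beta\xi}\lambda\Big),\qquad
\kappa(\lambda,\psi):=\frac{4\big((2n+1)\beta\xi+\lambda\eta\big)}{\sqrt{n\lambda}} .
\]

\begin{proposition}[Closure defects]\label{prop:torusarc}
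For large $L$, the function $V$ has a first zero $\ell$ in $[1,\infty)$.
It is continuous in the parameters, and $H>0$ on $(0,\ell]$.
Uniformly as $L\to\infty$,
\[
z(\ell)=y+D+o(1),\qquad \log\theta(\ell)=L+\sqrt L\Big(v-\frac\kappa2+o(1)\Big).
\]
Moreover, $H(\ell)\to\infty$, and $\varepsilon\gamma([0,\ell])$ is at Hausdorff distance $o(1)$ from the segment joining $1-i\beta/\lambda$ to $1$.
\end{proposition}

\begin{proof}
Fix a large $T$, and put $Z:=\gamma-\gamma(0)$.
On $[0,T]$ we have
\[
ch=-\varepsilon(\beta\cos\theta+\lambda\sin\theta)+O_T(\varepsilon^2),\qquad \frac1r=\varepsilon+O_T(\varepsilon^2).
\]
Up to errors $O_T(\varepsilon)$, it follows that $p=1$, $H=s$, $V=s$ and $\theta=\psi-\pi/4+s^2/2$ on this interval.
In particular, $V>0$ on $[1,T]$.
Substituting back into the last equation of \eqref{eq:ode} and integrating gives
\[
p(T)=1-\varepsilon\big((\beta+m)\operatorname{Re}Z(T)+\lambda\operatorname{Im}Z(T)\big)+O_T(\varepsilon^2).
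\]

Write $\mathsf e$ for any quantity of the form $O(1/T)+o(1)$, where $o(1)$ refers to $L\to\infty$ with $T$ fixed.
By \eqref{eq:fresnel}, $Z(T)=\xi+i\eta+\mathsf e$.
Hence
\[
a:=p(T)=1-\varepsilon\big((\beta+m)\xi+\lambda\eta+\mathsf e\big),\qquad \varepsilon r(T)=1+\varepsilon(\xi+\mathsf e).
\]
Lemma~\ref{lem:spiral} applies at $s_0=T$ with $\Lambda=1/\varepsilon$, and with $K$ independent of $T$.
It gives the existence and continuity of $\ell$, the positivity of $H$, and the last sentence of the proposition.
The drift is
\[
d=\frac{\beta a}{cr(T)}=\frac\beta{\lambda\varepsilon}-\frac\beta\lambda\big((\beta+n)\xi+\lambda\eta\big)+\mathsf e .
\]
Since $\beta+n=(2n-1)(1-\beta)$, we obtain
\[
z(\ell)=z(0)+\eta+d+\mathsf e=y+D+\mathsf e .
\]
Next, $\beta+m=(2n+1)\beta$ and $\varepsilon/(nc)=(1+o(1))\sqrt{L/(n\lambda)}$.
So part (ii) of the lemma gives
\[
\log\theta(\ell)=\frac{a^2}{nc}+\sqrt L\,\mathsf e=L+\sqrt L\Big(v-\frac\kappa2+\mathsf e\Big).
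\]
The apex $\ell$ does not depend on $T$, so we may let $L\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tori}}

\begin{proof}
\textbf{Step 1: the Fresnel phase.}
For $\psi\in(0,\pi/2)$, the equation $D=0$ means that $\lambda=(2n-1)\beta\cot\psi$.
Along this curve $\partial_\lambda D>0$, and substitution gives
\begin{equation}\label{eq:kappa}
\kappa=\Big(\frac{32\pi(n-1)}{2n-1}\,\sin2\psi\Big)^{1/2},\qquad \frac\beta\lambda=\frac{\tan\psi}{2n-1}.
\end{equation}
Assume first that $\alpha\ne1/(2n-1)$.
Define $\psi_\ast\in(0,\pi/2)$ by $\tan\psi_\ast=(2n-1)\alpha$, and let $\lambda_\ast$ and $\kappa_\ast>0$ be the corresponding values on the curve.
Since $\psi_\ast\ne\pi/4$, the derivative of $\kappa$ along the curve is nonzero at $\psi_\ast$.
Thus $(D,\kappa)$ is a local diffeomorphism near $(\lambda_\ast,\psi_\ast)$.

\medskip\noindent\textbf{Step 2: selecting the turnings.}
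Given a large integer $N$, set
\[
N_+:=\big\lfloor Ne^{-\kappa_\ast\sqrt{\log N}}\big\rfloor,\qquad N_-:=N_++N,\qquad L:=\tfrac12(\log N_++\log N_-).
\]
Then $\log N_\pm=L\mp\frac12\kappa_\ast\sqrt L+o(\sqrt L)$.

The reversal of the solution with data \eqref{eq:torusdata} has the same data, with $\psi$ replaced by $\psi+\pi$.
This replacement changes the signs of $D$ and $\kappa$.
Applying Proposition~\ref{prop:torusarc} to both $\psi$ and $\psi+\pi$, we find apices $\ell_+>0$ and $-\ell_-<0$ of a single solution.
The continuous map
\[
\Big(z(\ell_+),\ z(-\ell_-),\ \frac1{\sqrt L}\log\frac{\theta(\ell_+)}{\pi/2+N_+\pi},\ \frac1{\sqrt L}\log\frac{\theta(-\ell_-)}{\pi/2+N_-\pi}\Big)
\]
of $(v,y,\lambda,\psi)$ converges locally uniformly, as $N\to\infty$, to
\[
\Big(y+D,\ \ y-D,\ \ v-\frac{\kappa-\kappa_\ast}2,\ \ v+\frac{\kappa-\kappa_\ast}2\Big).
\]
By Step 1, the limit is injective on a small box about its zero $(0,0,\lambda_\ast,\psi_\ast)$.
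So for all large $N$ the first map has a zero, and these zeros converge to $(0,0,\lambda_\ast,\psi_\ast)$.

\medskip\noindent\textbf{Step 3: closing.}
At such a zero, Lemma~\ref{lem:glue}(i) applies at both apices.
Composing the two reflections shows that $\gamma$ has period $2(\ell_++\ell_-)$.
Over one period, $\theta$ changes by $2\pi(N_+-N_-)=-2\pi N$.
So the reversed profile has turning number $N$.
We have $H>0$ on $(0,\ell_+]$ and $H<0$ on $[-\ell_-,0)$, so $H$ has exactly two zeros in each period.

The profile stays in $\{r>0\}$ and generates the required immersion $X_N$.
By Proposition~\ref{prop:torusarc} and \eqref{eq:kappa}, the curve $\varepsilon\gamma$ converges to the segment from $1-i\alpha$ to $1+i\alpha$, and $\mathcal I[X_N]\to\infty$.

The remaining value $\alpha=1/(2n-1)$ follows by a diagonal argument, using values $\alpha_N\ne\alpha$ that tend to $\alpha$ sufficiently slowly.
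\end{proof}

\subsection{Proof of Theorem \ref{thm:curves}}

\begin{proof}
Let $n=1$, and solve \eqref{eq:ode} with $\gamma(0)=0$, $\theta(0)=0$, $H(0)=0$ and $p(0)=1$.
As $c\to0$, the solution converges on each interval $[0,T]$ to the Euler spiral $\theta=s^2/2$.
Apply Lemma~\ref{lem:spiral} at $s_0=T$ with $\Lambda=c^{-1/2}$.
For small $c$, it shows that $V$ has a first zero $\ell$ in $[1,\infty)$, which is continuous in $c$, and that $H>0$ on $(0,\ell]$.
Letting $c\to0$ and then $T\to\infty$, and using \eqref{eq:fresnel}, we obtain
\[
\gamma(\ell)\to\sqrt{\frac\pi2}\,e^{i\pi/4},\qquad \theta(\ell)\to\infty,\qquad H(\ell)\to\infty .
\]
So $\theta(\ell)-\arg\gamma(\ell)$ is continuous in $c$ and tends to infinity as $c\to0$.
For every large $N$ it equals $\pi/2+N\pi$ at some $c=c_N$, and $c_N\to0$.
At this value, $\theta(\ell)=N\pi+3\pi/4+o(1)$.

For $n=1$ the system is invariant under rotations.
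Rotate $\gamma(\ell)$ onto the positive real axis.
Then Lemma~\ref{lem:glue}(i) gives $\gamma(2\ell-s)=\overline{\gamma(s)}$.
The curve $-\gamma(-s)$ is a solution with the same initial data as $\gamma$, so $\gamma$ and $H$ are odd.
Hence $\gamma(s+2\ell)=-\overline{\gamma(s)}$, and $\gamma$ has period $4\ell$.
Its turning number is zero because the curvature $H$ is odd.
In each period, $H$ vanishes only at $0$ and $2\ell$.
Finally, the diameter is bounded below and $H(\ell)\to\infty$, so $\mathcal I[\gamma_N]\to\infty$.
\end{proof}

\begin{remark}
Modulo $2\pi$, the quarter-arc turnings in Theorem~\ref{thm:curves} approach $3\pi/4$ and $7\pi/4$.
These are the phases found in \cite{OW26} for a different equation.
The theorem also shows that Bernoulli's lemniscate is not the only shrinker with turning number zero and two inflection points.
This does not contradict the conjecture in \cite{EGMWW15} that it has the longest lifespan among curves of turning number zero and given length.
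Our curves have lifespan $1/(4c_N)$ and length at least $1/(Cc_N)$, so their lifespans tend to zero after scaling to unit length.
\end{remark}

\begin{thebibliography}{EGMWW15}

\bibitem[AW26]{AW26}
B.~Andrews and G.~Wheeler. Jellyfish exist. arXiv:2601.21227, 2026.

\bibitem[Ang92]{A92}
S.~B. Angenent. Shrinking doughnuts. In \emph{Nonlinear Diffusion Equations and Their Equilibrium States, 3}, pages 21--38. Birkh\"auser, 1992.

\bibitem[BBW98]{BBW98}
A.~J. Bernoff, A.~L. Bertozzi, and T.~P. Witelski. Axisymmetric surface diffusion: dynamics and stability of self-similar pinchoff. \emph{J. Stat. Phys.}, 93:725--776, 1998.

\bibitem[Dei85]{Dei85}
K.~Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem[Den89]{De89}
B.~Deng. The \v{S}il'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation. \emph{J. Differential Equations}, 79:189--231, 1989.

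\bibitem[Dru15]{D15}
G.~Drugan. An immersed $S^2$ self-shrinker. \emph{Trans. Amer. Math. Soc.}, 367:3139--3159, 2015.

\bibitem[EGMWW15]{EGMWW15}
M.~Edwards, A.~Gerhardt-Bourke, J.~McCoy, G.~Wheeler, and V.-M. Wheeler. The shrinking figure eight and other solitons for the curve diffusion flow. \emph{J. Elasticity}, 119:191--211, 2015.

\bibitem[EMS98]{EMS98}
J.~Escher, U.~F. Mayer, and G.~Simonett. The surface diffusion flow for immersed hypersurfaces. \emph{SIAM J. Math. Anal.}, 29:1419--1433, 1998.

\bibitem[Mul57]{M57}
W.~W. Mullins. Theory of thermal grooving. \emph{J. Appl. Phys.}, 28:333--339, 1957.

\bibitem[Nor63]{N63}
T.~G. Northrop. \emph{The Adiabatic Motion of Charged Particles}. Interscience, 1963.

\bibitem[OgW24]{OgW24}
W.~J. Ogden and M.~Warren. Grim raindrop: a translating solution to curve diffusion flow. arXiv:2412.15934, 2024.

\bibitem[OW26]{OW26}
S.~Okabe and G.~Wheeler. On ideal lemniscates, butterflies, and circular waves. arXiv:2608.22396, 2026.

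\bibitem[Whe26]{W26}
G.~Wheeler. Pinchoff by surface diffusion. arXiv:2608.21882, version of November 2026.

\bibitem[WMVD98]{WMVD98}
H.~Wong, M.~J. Miksis, P.~W. Voorhees, and S.~H. Davis. Universal pinch off of rods by capillarity-driven surface diffusion. \emph{Scripta Mater.}, 39:55--60, 1998.

\end{thebibliography}

\end{document}
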